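# Fault-Tolerant Exchange-Only Quantum Computation with Nearly One Spin per Logical Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum computers controlled by exchange interactions store each qubit in two or more spins, and then pay again for error correction. Here we show that both costs can be made arbitrarily small at once. A chain of $(1+\varepsilon)k+o(k)$ spins, ancillas included, can run any polynomial-depth computation on $k$ qubits fault-tolerantly, at a noise strength polynomial in $\varepsilon$. Until the final readout the scheme uses only exchange pulses and singlet resets, with no magnetic field, feedback or classical processing. It rests on an exact, polynomial-size leakage correction unit for an exchange-only code whose rate tends to one.

---

The exchange interaction is universal for quantum computation on qubits encoded in several spins [1,2]. This "encoded universality" (EU) removes the need for single-spin control, but it exposes the qubits to leakage out of the code space. Mohseni and Lidar [3] showed how to repair such leakage for a two-spin code, using exchange and a controllable Zeeman splitting, and combined their leakage correction unit (LCU) with stabilizer codes. Aliferis and Terhal [4] then proved a general threshold theorem for leakage. Short sequences that remove or detect leakage are now known for two- and three-spin codes [5], and have been used in experiments [6]. All of these encodings spend at least two spins per qubit before error correction begins, and three if only Heisenberg exchange is available. The singlet space of $n$ spins has long been known to hold $n-O(\log n)$ qubits [2,7], and its direct use has recently been explored [8]. To our knowledge, no fault-tolerant scheme has attained this density.

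More is known when arbitrary gates are allowed. The space overhead can then approach one as the noise decreases [9]. Gay and Granha Jeronimo [10] recently obtained overhead $1+\varepsilon$ against a fraction $\varepsilon^{O(1)}$ of adversarial faults. These schemes need long-range gates and noiseless classical computation. On a line, the best overhead we know of is the factor 20 of Gidney and Bergamaschi [11], who build on Ref. [12] and also use noiseless classical control. Here we show that overhead $1+\varepsilon$, with a threshold polynomial in $\varepsilon$, is attainable on a line, without classical feedback, and with exchange as the only interaction.

*Encoded universality.*— We consider a chain of spins $\tfrac12$ with couplings

$$H_{ij}=X_iX_j+Y_iY_j+\Delta Z_iZ_j. \tag{1}$$

The anisotropy $\Delta$ is fixed. In the Heisenberg case, $\Delta=1$, we use only $|i-j|=1$, and $H_{ij}=2P_{ij}-1$, where $P_{ij}$ swaps the two spins. In the XY and XXZ cases, $\Delta\ne1$, we allow $|i-j|\le2$.

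In each time step every spin takes part in exactly one *location*. This is an idle step, a pulse $e^{-i\theta H_{ij}}$ with real $\theta$, a reset of two adjacent spins to the singlet $|s\rangle$, or a singlet–triplet readout of two adjacent spins followed by a reset. Readouts occur only in the last stage and control nothing. We therefore treat a readout as a reset whose discarded pair is set aside and measured at the end.

Until further notice let $\Delta=1$. Following Ref. [3], we call an EU code on $n$ spins an $n$QUC. The 4QUC is the singlet space of four spins. Its state $|0_L\rangle$ is $|s\rangle|s\rangle$, while in $|1_L\rangle$ the first pair is a triplet.

We need two known facts. First, the Lie algebra generated by the $iP_{ij}$ contains $\bigoplus_J\mathrm{su}(d_J)$, where $d_J$ is the multiplicity of total spin $J$ [2]. Second, if a set of Hamiltonians generates the Lie algebra of a compact connected group, or a larger one, then every element of that group is exactly a product of a bounded number of pulses. (Products of bounded length cover a neighborhood of the identity, and compactness does the rest.) These facts imply:

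*Every rotationally invariant unitary on a fixed positive number of 4QUC qubits and a fixed number of bare spins can be implemented exactly, up to a global phase, with $O(1)$ pulses.*

Without bare spins only $J=0$ occurs, and the claim is immediate. Otherwise, each $J$ that occurs also occurs with the first four-spin group in a state of spin 1. We can thus extend the unitary to the leaked states with phases that make its determinant 1 on every multiplicity space.

In particular, we have all one-, two- and three-qubit gates on 4QUC qubits. We can use these qubits to control invariant gates on a few bare spins, and we can flip one of them if and only if two bare spins form a singlet. None of these gates makes a 4QUC qubit leak, whatever the state of the bare spins. Distant operands are brought together by swap pulses and then returned.

*Physical errors.*— To each location $g$ we attach a linear space of operators $\mathcal O(g)$. For a reset it consists of all $|s\rangle\langle\phi|$. For any other location it consists of the multiples of the ideal unitary or isometry. A *faulty* location may instead apply any linear map to its spins.

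For a circuit $C$ and a set $F$ of faulty locations, let $\mathcal S(C,F)$ be the span of all vectors obtained by applying one allowed operator per location to an arbitrary initial state. The noise is *local with strength $p$* if the final state of spins and environment can be written as $\sum_F|\Phi_F\rangle$, where

$$|\Phi_F\rangle\in\mathcal S(C,F)\otimes\mathcal H_{\rm env},\qquad \Big\|\sum_{F\supseteq A}|\Phi_F\rangle\Big\|\le p^{|A|} \tag{2}$$

for every set $A$ of locations. This is the model of Ref. [13]. It includes local stochastic faults of probability $p^2$. It also includes coherent pulse errors, stray fields and couplings to a non-Markovian bath, when each term acts on a single location and their time-integrated norm is at most $p$ per location.

The target circuit has depth $D$ and acts on a line of $k$ qubits. It starts from $|0\cdots0\rangle$, applies Clifford and Toffoli gates to neighboring qubits, and measures in the computational basis. Our main result is the following.

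*There is a constant $c$, depending only on $\Delta$, with this property. Let $0<\varepsilon,\delta\le\frac12$. Every target circuit can be simulated by a fixed sequence of locations on $N$ spins in $T$ time steps, where*

$$N\le(1+\varepsilon)k+\Lambda,\qquad T\le\Lambda D,\qquad \Lambda=\varepsilon^{-O(L^3)}, \tag{3}$$

*and $L=\lceil\log_2\log_2(kD/\delta)\rceil+O(1)$. For every local noise of strength $p\le\varepsilon^c$, polynomial-time processing of the readouts gives the target output distribution to within total variation distance $\delta$.*

For fixed $\varepsilon$, and $D/\delta$ polynomial in $k$, we have $\Lambda=k^{o(1)}$. The number of spins per logical qubit is then $1+p^{1/c}+o(1)$. A power law is the best one can expect. Any fault-tolerance scheme for encoded data needs at least $k/Q$ qubits, where $Q$ is the quantum capacity of the noise [14]. Dephasing with probability $q$ has strength $O(\sqrt q)$ and $Q\le1-q$.

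*Hybrid $n$QUC-stabilizer codes.*— The chain will simulate a sequence of increasingly reliable machines, at levels $l=0,\dots,L$. Machine $l$ is a line of *registers* of $K_l\ge3$ qubits each. Each of its locations occupies one register or two adjacent ones, and applies a single *elementary operation* to qubits in them. This is a one- or two-qubit Clifford gate (possibly the identity), a Toffoli gate, or a reset of one qubit, for which $\mathcal O(g)=\{|0\rangle\langle\phi|\}$. A fault may act on the whole of the occupied registers. Local noise is again defined by Eq. (2).

A level-0 register is stored in a *segment* of the chain, made of $w$ workspace spins and $w$ blocks of $n$ spins, with $n$ even. The singlet space of a block has dimension

$$\frac{1}{n/2+1}\binom{n}{n/2}\ge\frac{2^n}{(n+1)^2}. \tag{4}$$

Each block can therefore carry an $n$QUC with $b=n-\lceil2\log_2(n+1)\rceil$ qubits, and $K_0=wb$. Only the workspace uses the wasteful 4QUC.

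For $l\ge1$ we use a quantum BCH code. For all large $r$ this is a CSS code of length $n=2^r-1$ that corrects 400 errors and encodes $b\ge n-800r$ qubits [15]. A level-$l$ register is stored in a segment of machine $l-1$, made of $w$ workspace registers and $w$ groups of $n$ data registers. The $j$th qubits of the $n$ registers of a group form one codeword, so $K_l=wbK_{l-1}$. This interleaving, and the use of longer codes at higher levels, follow Ref. [12]. Sharing a small processor among many memory blocks follows Ref. [9].

The parameters $n,b,w$ depend on the level, and $w$ will be polynomial in $n$. Each level has rate $b/(n+1)$, *workspace included*. We choose $n=O(4^l/\varepsilon^2)$ so that this rate is at least $1-2^{-l-2}\varepsilon$. The product of all the rates is then at least $1-\varepsilon/2$, and a level-$L$ register occupies at most $(1+\varepsilon)K_L$ spins.

*Leakage correction unit.*— Generic compilation of a unitary on a block takes exponentially many pulses, which would make our threshold exponentially small in $1/\varepsilon$. In the next section we construct a sequence $W$ of $\mathrm{poly}(n)$ pulses, acting on a block and on $\mathrm{poly}(n)$ workspace 4QUC qubits. It never makes the latter leak, and it satisfies

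$$W|\bar y\rangle|0\cdots0\rangle=|s\rangle^{\otimes n/2}|y,0\cdots0\rangle,\qquad y\in\{0,1\}^b, \tag{5}$$

where the $|\bar y\rangle$ are orthonormal singlet states. We take these as the basis of the $n$QUC.

The LCU has four steps: reset the workspace; apply $W$; reset the block and all workspace qubits except the first $b$; apply $W^\dagger$. For a code state the middle resets change nothing, by Eq. (5). For an arbitrary input the $b$ retained qubits have not leaked, so after the resets the state lies in the span of the right-hand sides of Eq. (5). Hence *the LCU acts as the identity on the $n$QUC, and returns every state of the block to it.*

*Circuits for the LCU.*— We absorb the spins one at a time, as in the Schur transform, and separate them into singlets and a symmetric remainder [16]. The point is to do so with exchange pulses alone.

Let $\mathrm{Sym}^m$ be the symmetric subspace of $m\ge1$ spins. On $m+1$ spins, a multiplet of total spin $(m-1)/2$ is specified by its highest-weight state $\sum_iv_i|e_i\rangle$. Here $|e_i\rangle$ has only spin $i$ down, and $\sum_iv_i=0$. The space $\mathrm{Sym}^m\otimes\mathbb C^2$ is the direct sum of $\mathrm{Sym}^{m+1}$ and the multiplet $v=(1,\dots,1,-m)$. We wish to turn the latter into the multiplet $v\propto(1,-1,0,\dots,0)$, which is $|s\rangle\otimes\mathrm{Sym}^{m-1}$. For $2\le r\le m+1$ define

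$$v^{(r)}=(\underbrace{1,\dots,1}_{r-2},\alpha_r^+,\alpha_r^-,0,\dots,0),\qquad \alpha_r^\pm=\frac{2-r\pm\sqrt{2m(m+1)-r(r-2)}}{2}. \tag{6}$$

Each $v^{(r)}$ is real, with sum zero and squared length $m(m+1)$. Moreover $v^{(m+1)}=(1,\dots,1,-m)$ and $v^{(2)}\propto(1,-1,0,\dots,0)$.

The vectors $v^{(r)}$ and $v^{(r-1)}$ differ only at positions $r-2,r-1,r$. The two triples have equal sums and equal lengths, so they are related by a rotation about the axis $(1,1,1)$. Every such rotation is produced by the invariant three-spin gate

$$\exp\big(\varphi\,[P_{r-2,r-1},P_{r-1,r}]\big), \tag{7}$$

because the commutator acts on the triple as a nonzero real antisymmetric matrix that annihilates $(1,1,1)$. The gate fixes the other coordinates of $v$, and it fixes all symmetric states. Let $U_m$ be the product of these gates for $r=m+1,\dots,3$, with $U_1=I$. Then $U_m$ fixes $\mathrm{Sym}^{m+1}$ and maps the other multiplet onto $|s\rangle\otimes\mathrm{Sym}^{m-1}$. A singlet test on the first pair now distinguishes the two.

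For a bit string $x$, let the height $h(x)$ be its number of zeros minus its number of ones. Call $x$ a path if no prefix has negative height. We claim that for any state of the block, $j$ steps produce

$$\sum_x|s\rangle^{\otimes(j-h(x))/2}\,|\sigma_x\rangle\,|x,0\cdots0\rangle. \tag{8}$$

The sum runs over paths of length $j$, held in the workspace. The unnormalized state $|\sigma_x\rangle$ of the remaining spins is symmetric in the first $h(x)$ of them.

This is trivial for $j=0$. In step $j+1$, do nothing if $h(x)=0$. If $h(x)=m\ge1$, apply $U_m$ to spins $j-m+1,\dots,j+1$, and flip the bit $x_{j+1}$ if the first two of them form a singlet. The symmetric component then has $x_{j+1}=0$ and height $m+1$. The other component has $x_{j+1}=1$, height $m-1$ and one more singlet, as Eq. (8) requires. To select the case coherently, we loop over $m=1,\dots,j$. For each $m$ we compute a flag for $h(x_1\cdots x_j)=m$, control the gates on it, and uncompute it.

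Now let the input have total spin zero, and take $j=n$. The output is rotationally invariant, while $|\sigma_x\rangle$ has spin $h(x)/2$, so only paths with $h(x)=0$ occur. Their number is the Catalan number in Eq. (4). The circuit therefore maps the singlet space isometrically *onto* the span of the states $|s\rangle^{\otimes n/2}|x,0\cdots0\rangle$ with $h(x)=0$.

Let $x(y)$ be the $y$th such path in lexicographic order. Both $y\mapsto x(y)$ and its inverse can be computed in polynomial time, by counting the completions of each prefix. A polynomial-size reversible circuit thus replaces $x(y)$ by $y$ without garbage [17]. This completes $W$, and Eq. (5) defines the states $|\bar y\rangle$.

For $\Delta\ne1$ we imitate each Heisenberg pulse, extending an argument known for the XY model [18]. Consider three consecutive spins. The $H_{ij}$ conserve $\sum_iZ_i$ and commute with $X^{\otimes3}$. Any operator they generate is thus determined by its action on $|{\uparrow\uparrow\uparrow}\rangle$, where commutators vanish, and on the span of $|e_1\rangle,|e_2\rangle,|e_3\rangle$. On that span put $E_{ij}=|e_i\rangle\langle e_j|$ and $A_{ij}=E_{ij}-E_{ji}$. Then

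$$H_{12}=2(E_{12}+E_{21}+\Delta E_{33})-\Delta,\qquad [H_{12},H_{23}]=-4(A_{31}+\Delta A_{12}+\Delta A_{23}), \tag{9}$$

and cyclically. Since $\Delta\ne1$, differences of these commutators give $A_{31}-A_{12}$ and $A_{12}-A_{23}$, which generate $\mathrm{so}(3)$. The traceless symmetric matrices are irreducible under $\mathrm{so}(3)$, so further commutators with $iH_{12}$ generate all of $\mathrm{su}(3)$. In particular, $e^{i\varphi(Z_1Z_2-Z_1Z_3)}$ takes $O(1)$ pulses.

Next, $H_{ij}=2P_{ij}-1+(\Delta-1)Z_iZ_j$, so $e^{-i\pi H_{ij}/4}$ is a swap times a diagonal gate. By conjugating with such pulses we can evolve under the difference of any two terms $Z_iZ_j$ in a window of $M$ spins, using $O(M)$ pulses. With $O(M^3)$ pulses we can then replace the unwanted $Z_iZ_j$ in $H_{ij}$ by its average over all pairs in the window. That average is a function of $\sum_iZ_i$. Hence *every Heisenberg pulse can be implemented up to a factor that is a linear combination of collective $z$ rotations of the window.* We show below that this factor is harmless.

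*Level reduction.*— We need a version of the level-reduction argument of Ref. [13]. Let $C$ be a circuit on one machine, and let $\tilde C$ be its simulation on the machine below. Each location $g$ of $C$ is replaced by a *gadget* on the corresponding segments. Gadgets in the same round have equal duration, and $\tilde C$ begins with one extra round of identity gadgets. Let $V$ bound the total number of locations in any three gadgets.

Let $\mathcal E$ be a linear space of maps from a register to its segment, representing encoding followed by a tolerable error. We assume an ideal decoding channel whose Kraus operators send $\mathcal E$ to multiples of the identity. Write $\mathcal L$ for the space of all linear maps between the relevant Hilbert spaces. Products of spaces denote linear spans, and for two segments $\mathcal E$ stands for $\mathcal E\otimes\mathcal E$. Call the gadgets *$t$-tolerant* if every operator $G$ that the gadget for $g$ can apply, with at most $t$ faults, obeys

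$$G\in\mathcal E\mathcal L,\qquad G\,\mathcal E\subseteq\mathcal E\,\mathcal O(g). \tag{10}$$

The first condition restores any input to the vicinity of the code. The second makes the action correct on good inputs. The output of the last round may use a different space $\mathcal E$.

*If the gadgets are $t$-tolerant and $\tilde C$ has local noise of strength $p$, then its ideally decoded output is an output of $C$ under local noise of strength*

$$p'=(4Vp^{1/3})^{t+1}, \tag{11}$$

*provided $p'\le1$.*

To prove this, let $\mathcal N(g)$ be the set of locations in the gadget for $g$ and in the one or two gadgets immediately before it. Given a fault set $F$ of $\tilde C$, define $F'=\{g:|F\cap\mathcal N(g)|>t\}$. For each segment $r$, put $\mathcal A_r=\mathcal E$ if its latest gadget had at most $t$ faults, and $\mathcal A_r=\mathcal L$ otherwise. We claim that after every round

$$\mathcal S(\tilde C,F)\subseteq\Big(\bigotimes_r\mathcal A_r\Big)\mathcal S(C,F'), \tag{12}$$

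with both circuits truncated at that round.

After the extra round this follows from the first condition in Eq. (10), because the initial state of $C$ is arbitrary. For a later gadget there are three cases. If it has more than $t$ faults, then $g\in F'$, and its action is absorbed into the new spaces $\mathcal A_r=\mathcal L$. If it has at most $t$ faults but an input has $\mathcal A_r=\mathcal L$, then again $g\in F'$, and the first condition applies. In the remaining case the second condition applies. This proves Eq. (12).

A segment with $\mathcal A_r=\mathcal L$ decodes to an arbitrary operator on its register, which can be absorbed into that register's last location, since this is faulty. Thus the Kraus operators of the decoders map $\mathcal S(\tilde C,F)$ into $\mathcal S(C,F')$. Purifying the decoders, and collecting the terms with equal $F'$, gives a decomposition as in Eq. (2).

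It remains to bound the norms. Let $z_i\in\{0,1\}$ indicate whether $i\in F$. By inclusion–exclusion, the indicator of $g\in F'$ is

$$\sum_{j>t}(-1)^{j-t-1}\binom{j-1}{t}\sum_{A\subseteq\mathcal N(g),\,|A|=j}\ \prod_{i\in A}z_i. \tag{13}$$

Multiply these expressions for all $g$ in a set $B$. Each location lies in at most three of the sets $\mathcal N(g)$, so a monomial of total degree $j$ contains at least $j/3$ distinct variables. Equation (2) then gives

$$\Big\|\sum_{F:\,F'\supseteq B}|\Phi_F\rangle\Big\|\le\Big[\sum_{j>t}2^{j-1}V^jp^{j/3}\Big]^{|B|}\le p'^{\,|B|}, \tag{14}$$

where we used $2Vp^{1/3}\le\frac12$. This proves Eq. (11).

*Fault-tolerant computation on the hybrid code.*— At level 0 it suffices to have $t=0$. Let $\mathcal E$ consist of the exact encoding of all blocks, tensored with any state of the workspace. The gadget for $g$ applies the LCU to every block of its segments in turn. The blocks that contain operands of $g$, of which there are at most three, are treated together. For these, $g$ is applied to the 4QUC qubits just before $W^\dagger$. Both conditions in Eq. (10) follow from the properties of the LCU. The workspace size $w$ and the bound $V$ are polynomial in $n$.

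In the last round each gadget continues with the readout. Block by block, it resets the workspace, applies $W$, and reads out the $b$ 4QUC qubits, taking both pairs of a qubit in the same time step. The final space $\mathcal E$ is the 4QUC encoding on the set-aside spins, tensored with any state of the segment. Its ideal decoder tests whether each group of four spins has total spin zero. If so it decodes the group, and otherwise it outputs the singlet–triplet value of the first pair. That value commutes with the test. The readout of the first pair is therefore equivalent to ideal decoding followed by a computational-basis measurement.

For $\Delta\ne1$, take the segments of the gadget as the window. A collective rotation commutes with Heisenberg pulses. It passes through a reset by changing only $\langle\phi|$, and through a readout by also rotating the spins set aside. All such rotations can thus be moved to the end of the gadget. There they preserve $\mathcal E$, because the code states are singlets. So Eq. (10) holds for every $\Delta$.

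At levels $l\ge1$ we achieve $t=5$, using the measurement-free procedures of Aharonov and Ben-Or [19]. For each fixed $u$ these provide a one-qubit code of constant length with the following properties. All circuits consist of elementary operations, with arbitrary connectivity.

(i) An error-free round of correction takes any state into the code space.

(ii) Every circuit $R$ of gates and $|0\rangle$ preparations has an encoded version of polynomial size, which may begin with any fixed number of correction rounds. If it starts from code states and suffers at most $u$ single-qubit errors, its output is the encoded output of $R$, up to correctable errors.

As in Ref. [20], we turn this into a circuit $\hat R$ with unencoded inputs and outputs. It encodes each input qubit separately, without protection, and applies $u+1$ rounds of correction. It then runs the encoded version of $R$. Finally it corrects and decodes each output separately, again without protection. All qubits other than the inputs and designated outputs are *scratch*, and are reset before use.

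*With at most $u$ single-qubit errors, $\hat R$ acts as $R$, preceded by errors on at most $u$ inputs and followed by errors on at most $u$ outputs.* This is meant up to linear combinations and an operator on the scratch. Indeed, one of the $u+1$ rounds is error-free, and by (i) it leaves every input in the code space. Up to that point the inputs have not interacted. Those that met no error are correctly encoded, and each of the others has suffered at worst an arbitrary one-qubit operator. From there (ii) applies, and every error-free decoder returns its output correctly.

We take for $R$ the following circuit on at most three BCH codewords. It reversibly corrects and decodes them, applies $g$ or the identity, and encodes the result with fresh ancillas. If $g$ is a reset, it is performed as a swap with a fresh $|0\rangle$. The outputs replace the inputs, and all garbage stays in the scratch. This circuit has size $\mathrm{poly}(n)$. Its output is always a code state, and is correct if each input codeword has at most 400 errors.

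Set $u=160$, and give each scratch qubit of $\hat R$ its own workspace register. Then $w=\mathrm{poly}(n)$, *independently of the register size*. The gadget for $g$ runs $\hat R$ once on every codeword of its segments, one run after another. The codewords that contain operands of $g$ share a single run.

The operations of $\hat R$ are executed one at a time. For each, we bring the other operands into the register of the first, by trading places with at most two qubits there. We then apply the operation and undo the trades. A trade is a chain of swaps between adjacent registers, out and back. During it, every other qubit moves by at most one register and then returns. So at any time all but four qubits are within one register of home.

It follows that two adjacent registers hold at most $4+4=8$ qubits of any one codeword, and at most 8 scratch qubits. The swaps only relabel qubits. Five faults therefore amount to at most 40 single-qubit errors on each codeword, and 40 on the scratch, in the circuit without routing. Any one run sees at most $3\cdot40+40=u$ errors.

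Let $\mathcal E$ be spanned by the encoding followed by at most 200 errors per codeword, tensored with any state of the workspace. Whatever the input, each codeword ends the gadget with at most $160+40=200$ errors relative to a code state. This is the first condition in Eq. (10). For an input in $\mathcal E$, each codeword reaches $R$ with at most $200+40+160=400$ errors, and these are corrected. This is the second condition. The ideal decoder is the usual CSS decoder. A gadget contains at most $2wK_{l-1}$ runs, so $V\le K_{l-1}\,\mathrm{poly}(n)$.

*Threshold and overhead.*— Since $\varepsilon\le\frac12$, the code length at level $l$ is at most $\varepsilon^{-O(l+1)}$. Hence there is a constant $a$ such that $K_l$ and $4V_l$ are both at most $\varepsilon^{-a(l+1)^2}$. By Eq. (11), the noise strengths of the successive machines are

$$p_0=4V_0\,p^{1/3},\qquad p_l=(4V_l)^6\,p_{l-1}^2. \tag{15}$$

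Let $p\le\varepsilon^c$ with $c=3(67a+1)$. Using $\sum_{j\ge1}(j+1)^22^{-j}=11$, we find

$$2^{-l}\log_\varepsilon p_l\ \ge\ \frac c3-a-66a=1. \tag{16}$$

Thus $p_l\le\varepsilon^{2^l}$, and the proviso of Eq. (11) holds at every level.

On machine $L$ we use $\lceil k/K_L\rceil$ registers. We reset all their qubits and run the target circuit, taking $O(K_L)$ steps per layer. This uses $\nu=O((k+K_L)D)$ locations. The fault-free space $\mathcal S(C,\emptyset)$ is spanned by the ideal output. By inclusion–exclusion, the remaining terms of Eq. (2) sum to a vector of norm at most $(1+p_L)^\nu-1$. This also bounds the trace distance of the decoded output from the ideal one. When $\nu p_L\le1$ it is at most

$$2\nu p_L\le kD\,\varepsilon^{2^L-O(L^2)}, \tag{17}$$

which is at most $\delta$ for $L=\lceil\log_2\log_2(kD/\delta)\rceil+O(1)$.

The ideal decoders need not be built. For a CSS code, decoding and then measuring in the computational basis is equivalent to measuring first and decoding the bits classically. We do the latter, level by level, on the recorded readouts.

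Finally, $N\le(1+\varepsilon)(k+K_L)$. Level $l$ multiplies the depth by at most $2V_l$, so $T\le O(K_LD)\prod_l2V_l=\varepsilon^{-O(L^3)}D$. This establishes Eq. (3) and the main result.

The result also holds for a line of ordinary qubits with nearest-neighbor gates and resets. There a level-0 register is simply three adjacent qubits, and Eq. (10) is trivial for $t=0$. This lowers the overhead of Ref. [11] from 20 to $1+\varepsilon$ and removes its classical feedback, while keeping its time overhead $\exp[O(L^3)]$ for fixed $\varepsilon$.

*Conclusion.*— We have shown that Heisenberg, XY and XXZ chains support fault-tolerant quantum computation with asymptotically $1+p^{\Omega(1)}$ spins per logical qubit. The factor of two or three usually attached to encoded universality is therefore a feature of small codes, and is not forced by the symmetry of the interaction. The result is asymptotic. Our constants are very large, the sequences of Ref. [5] remain the practical choice for small devices, and we do not treat the adversarial faults of Ref. [10]. The optimal exponent $c$ remains open, as does the question of whether restricting to exchange changes it.

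---

[1] D. Bacon, J. Kempe, D. A. Lidar, K. B. Whaley, Phys. Rev. Lett. **85**, 1758 (2000); D. P. DiVincenzo *et al.*, Nature **408**, 339 (2000).

[2] J. Kempe, D. Bacon, D. A. Lidar, K. B. Whaley, Phys. Rev. A **63**, 042307 (2001).

[3] M. Mohseni, D. A. Lidar, Phys. Rev. Lett. **94**, 040507 (2005).

[4] P. Aliferis, B. M. Terhal, Quantum Inf. Comput. **7**, 139 (2007).

[5] B. H. Fong, S. M. Wandzura, Quantum Inf. Comput. **11**, 1003 (2011); S. Mehl, H. Bluhm, D. P. DiVincenzo, Phys. Rev. B **91**, 085419 (2015); V. Langrock, D. P. DiVincenzo, arXiv:2012.09517; A. Siegel, S. Benjamin, arXiv:2601.10461.

[6] *Flexible quantum error correction in silicon*, arXiv:2612.31343.

[7] D. Bacon, J. Kempe, D. P. DiVincenzo, D. A. Lidar, K. B. Whaley, quant-ph/0102140.

[8] S. Hoffman *et al.*, arXiv:2607.06672; S. Carr *et al.*, arXiv:2610.07393.

[9] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014); O. Fawzi, A. Grospellier, A. Leverrier, arXiv:1808.03821.

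[10] W. Gay, F. Granha Jeronimo, arXiv:2612.29299.

[11] C. Gidney, T. Bergamaschi, arXiv:2502.16132.

[12] H. Yamasaki, M. Koashi, Nature Phys. **20**, 247 (2024).

[13] P. Aliferis, D. Gottesman, J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

[14] O. Fawzi, A. Müller-Hermes, A. Shayeghi, arXiv:2202.00119.

[15] A. M. Steane, IEEE Trans. Inf. Theory **45**, 2492 (1999).

[16] D. Bacon, I. L. Chuang, A. W. Harrow, quant-ph/0601001; J. I. Cirac, A. K. Ekert, C. Macchiavello, Phys. Rev. Lett. **82**, 4344 (1999).

[17] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[18] J. Kempe, K. B. Whaley, Phys. Rev. A **65**, 052330 (2002).

[19] D. Aharonov, M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008); quant-ph/9906129, Secs. 4 and 7.

[20] E. Knill, R. Laflamme, quant-ph/9608012; M. Christandl, O. Fawzi, A. Goswami, arXiv:2408.05260.
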